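\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\expe}{\mathbf E}
\newcommand{\eps}{\epsilon}
\newcommand{\Ei}{\mathrm{E}_1}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Percolation and Parity for the Stable 2-Matching on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join the points of a Poisson process on $\R$ greedily in order of distance,
allowing two edges per point and no repeated edges. The resulting graph is the
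{\em stable 2-matching}. Simulations indicate that it has an infinite
component, and it is an open problem to prove this.

We do not settle the problem, but we show that the conjecture can fail in only
one way. Let $\phi(t)$ be the probability that an odd number of edges of length
at most $t$ pass over the origin. We prove that there is an infinite component
if and only if $\phi(t)$ converges as $t\to\infty$, to any limit at all. It is
even enough that the oscillation of $\phi$ on $[t,2t]$ tends to zero. Thus the
model has no non-percolating scaling limit. We also prove, unconditionally,
that the tail of the shorter edge at a typical point is negligible compared
with the tail of the longer one.
\end{abstract}

\section{Introduction}

We consider a random graph introduced by Deijfen, H\"aggstr\"om and Holroyd
\cite{dhh}. Let $\Pi$ be a Poisson process of intensity $1$ on $\R$.

\paragraph{Definition of the stable 2-matching.}
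Examine the pairs of points of $\Pi$ in increasing order of distance, a pair at
distance $t$ being examined at {\bf time} $t$. Join the pair by an edge if both
points currently have degree less than $2$. Let $G_t$ be the graph at time $t$.
It is well defined, since the spacings longer than $t$ cut $\Pi$ into finite
pieces. The {\bf stable 2-matching} is $G=\bigcup_t G_t$.
\hfill$\Diamond$

\medskip
Almost surely $G$ is $2$-regular, and it is the unique such graph that is
stable in the sense of Gale and Shapley; see \cite{dhh}. Its components are
cycles and bi-infinite paths. We say that $G$ {\bf percolates} if it has an
infinite component, an event of probability $0$ or $1$.

Does $G$ percolate? The question goes back to \cite{dhh}. Deijfen, Holroyd and
Peres \cite{dhp} proved that there is at most one infinite component. They also
showed that percolation follows from a statement about a long finite interval,
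for which they gave very strong Monte Carlo evidence. For the same model with
i.i.d.\ degrees, percolation fails if the degrees are at most $2$ and sometimes
equal to $1$ \cite{dhh}, while it holds for certain distributions of unbounded
support \cite{bfh}.

The natural alternative to percolation is scale invariance: at every large time
$t$ the unsaturated points have density of order $1/t$, and after rescaling
they look the same. This is how the ordinary stable matching behaves on the
line (see \cite{hpps,bbln}). Our main result excludes this alternative. Define
$$\phi(t)=\prob\big(\text{an odd number of edges of $G_t$ pass over }0\big).$$
Let $\prob^*$ be the law of the process with a point added at $0$, and let
$T_1<T_2$ be the lengths of the two edges at that point.

\begin{thm}[percolation and convergence]\label{main}
The following are equivalent.
\begin{enumerate}
\item $G$ percolates a.s.
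\item $\phi(t)$ has a limit as $t\to\infty$.
\item $\sup_{t\le t'\le 2t}|\phi(t')-\phi(t)|\to0$ as $t\to\infty$.
\item $t\,\prob^*(T_2>t)\to0$ as $t\to\infty$.
\end{enumerate}
If they hold then $\phi(t)\to1$ and $\expe^*T_2<\infty$.
\end{thm}

The substance of the theorem is the implication from (iii) to (i). Its proof
uses the next two results.

\begin{thm}[shorter edge]\label{short}
As $t\to\infty$ we have
$$\frac{\prob^*(T_1>t)}{\prob^*(T_2>t)}\to0 .$$
In particular $\prob^*(T_1>t)=o(1/t)$.
\end{thm}

\begin{thm}[finite criterion]\label{finite}
There exists $\eta_0>0$ such that if $\phi(t)\ge1-\eta_0$ for some $t>0$, then
$\phi(t)\to1$, $\expe^*T_2<\infty$, and $G$ percolates a.s.
\end{thm}

\begin{cor}\label{mono}
If either $\phi$ or the ratio in Theorem \ref{short} is eventually monotone,
then $G$ percolates a.s.
\end{cor}

\paragraph{Remarks.}
We stress that the percolation conjecture itself is not proved here. What
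remains is to rule out oscillations of $\phi$ that persist, with non-vanishing
amplitude, on the scale of $\log t$. Theorem \ref{finite} is a finite-size
criterion in the spirit of \cite{dhp}. By contrast, conditions (ii) and (iii)
are qualitative, and require no bound on the size of $\phi$.

The ban on repeated edges is essential. Without it, $G$ would be two copies of
the stable matching, $\phi$ would vanish identically, and all components would
be finite. The ban enters our proofs through inequality (\ref{pairs}), and
through the first term on the right of (\ref{id-y}).

Here is the idea of the proof of Theorem \ref{main}. Theorem \ref{short} says
that a certain function $y(t)$ tends to infinity. Increments of $y$ are
converted into increments of $-\log(1-\phi)$ at a rate which, under (iii),
tends to a constant. This is not sufficient, since small oscillations of $y$
might be correlated with those of the rate. We show that, to leading order, the
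correlation is a positive definite quadratic form in $y'$, and so can only
increase $\phi$.

The edges of $G$ appear according to a variant of the coarsening rule in which
the shortest interval merges with its two neighbors. The one-phase version of
this rule was studied by Carr and Pego \cite{cp}, by Bray, Derrida and
Godr\`eche \cite{bdg}, and by Gallay and Mielke \cite{gm}. From these works we
take the form of the kinetic equations, the self-similar law $g_*$ below, and
the transformation $\artanh$, which linearizes the one-phase equation. For the
persistence of independence under such rules see \cite{bdg,frt}. A two-phase
version, proposed by Holroyd, is studied in \cite{bbln}. Our process differs
from it in that some short intervals are protected.

Throughout, $c$ and $C$ denote positive finite constants that may change from
line to line, $\gamma$ is Euler's constant, and
$\Ei(s)=\int_1^\infty e^{-sx}x^{-1}dx$.

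\section{Blocks and Gaps}

In this section we derive the evolution equations. The greedy algorithm can be
run on any subset of $\Pi$, with or without added endpoints, and the
deterministic statements below apply to all such runs.

Call a point {\bf open} at time $t$ if its degree in $G_t$ is less than $2$.
Two open points within distance $t$ must be adjacent. Therefore {\em every
edge, when it is added, joins two consecutive open points}: an open point in
between would be adjacent to both ends, and so would have degree $2$.

A {\bf block} is the convex hull of a component of $G_t$ that is a path,
possibly a single point. A {\bf gap} is the interval between two consecutive
blocks. Induction over the edges gives the following description. The blocks
are disjoint, and the open points are precisely their endpoints. An edge added
at time $t$ does one of two things. Either it {\bf closes} a gap of length $t$,
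merging two blocks, or it {\bf removes} a block of length $t$ by completing a
cycle, merging two gaps. Consequently:
\begin{itemize}
\item every gap is longer than $t$;
\item a block of length at most $t$ is a single point or a single edge;
\item $\phi(t)$ is the probability that $0$ lies in a block.
\end{itemize}

We also need the following {\bf cut property}. Given a point $x$, run the
algorithm up to time $t$ separately on the points $\le x$ and on the points
$\ge x$. Then $x$ is open in $G_t$ if and only if its degrees in the two runs
sum to at most $1$, and in that case $G_t$ is the union of the two runs.
Indeed, while $x$ is open no edge is added over it, and every other pair is
treated in the same way in the joint and the separate runs.

Let $0=x_0<x_1<\cdots$ be the origin followed by the positive points of $\Pi$.
In the run on these points, let $h(t)$ be the probability that $0$ has degree
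$0$ at time $t$, and $k(t)$ the probability that it has degree at most $1$. Put
$$n=hk,\qquad p=h/k,\qquad y=-\log p .$$
Note that $e^{-t}\le h\le p\le1$. By the cut property,
\begin{equation}\label{tails}
\prob^*(T_1>t)=h^2,\qquad \prob^*(T_2>t)=2hk-h^2 .
\end{equation}

Define measures on $[0,\infty)$ by
\begin{align*}
u_t(A)&=\sum_{j\ge0}\prob\big(x_j\in A,\ [0,x_j]\text{ is a block at time }t\big),\\
v_t(A)&=\sum_{j\ge1}\prob\big(x_j\in A,\ (0,x_j)\text{ is a gap at time }t\big),
\end{align*}
where the $j$th term refers to the run on $\{x_0,\dots,x_j\}$. In the run on
$\{0,x\}\cup(\Pi\cap(0,x))$, let $\alpha(x)$ be the probability that $[0,x]$ is
a block just before time $x$, and $\beta(x)$ the probability that $(0,x)$ is a
gap just before time $x$.

\begin{lemma}[evolution]\label{evol}
The measures $f_t=p\,u_t$ and $g_t=v_t/p$ have mass $1$. At time $t$ the blocks
have intensity $n$, and the lengths $X,Y$ of a typical block and of the next
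gap are independent with laws $f_t,g_t$. Moreover
\begin{align*}
u_t&=\delta_0+\int_0^t\beta(\tau)\,\delta_\tau*u_\tau*u_\tau\,d\tau
 -\alpha(x)1_{x\le t}\,dx,\\
v_t&=e^{-x}dx+\int_0^t\alpha(\tau)\,\delta_\tau*v_\tau*v_\tau\,d\tau
 -\beta(x)1_{x\le t}\,dx .
\end{align*}
\end{lemma}

\begin{pf}
A point is the left end of a block if and only if its left degree is $0$ and
its right degree is at most $1$. This gives the intensity $hk$. By the cut
property, the half-line configurations in which $0$ has degree at most $1$ are
uniquely the concatenations of a block with a half-line configuration whose
endpoint has degree $0$. The latter are uniquely the concatenations of a gap
with a half-line configuration whose endpoint has degree at most $1$. As the
spacings are i.i.d., $u_t$ has mass $k/h$, $v_t$ has mass $h/k$, and $X,Y$ are
independent.

In the run on $\{x_0,\dots,x_j\}$ with $j\ge1$, the interval $[0,x_j]$ can
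become a block at most once. It does so when a gap of some length $\tau$ closes
between two blocks, and by the cut property these three pieces contribute
$\beta(\tau)\,\delta_\tau*u_\tau*u_\tau\,d\tau$. It then remains a block unless
it is removed at time $x_j$. This proves the first equation. The second is
proved in the same way, starting from the initial gaps with $j=1$.
\end{pf}

All moments of $X$ and $Y$ are locally bounded in $t$, since a point whose two
spacings both exceed $t$ is a block. We use the same letter for a measure, its
density, and its Laplace transform at $s$. We write $z=e^{-st}$, and a prime
denotes the derivative in $t$ unless another variable is indicated. Put
$$a=\alpha p,\qquad b=\beta/p,\qquad \sigma=a+b,\qquad m=\expe Y\ge t .$$
Lemma \ref{evol} gives $u'=z(\beta u^2-\alpha)$ and $v'=z(\alpha v^2-\beta)$.
Taking $s=0$ yields
\begin{equation}\label{p}
p'=\alpha p^2-\beta,\qquad y'=b-a,
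\end{equation}
and hence
\begin{equation}\label{fg}
f'=z(bf^2-a)-y'f,\qquad g'=z(ag^2-b)+y'g .
\end{equation}
Differentiating at $s=0$ gives $(\expe X)'=\sigma\expe X+ty'$ and
$m'=\sigma m-ty'$. Since $n\,\expe(X+Y)=1$ and $1-\phi=nm$, we obtain
\begin{equation}\label{nphi}
n'=-\sigma n,\qquad \phi'=tn\,y',\qquad tn\le1-\phi .
\end{equation}

\begin{lemma}[moments]\label{mom}
For all $t$ we have $\expe(X+Y)^2\le4n^{-2}$, and $\expe(X+Y)^j\le C_jn^{-j}$
for every $j\ge1$. Furthermore the measure
$\lambda_t=\int_0^ta(\tau)\,\delta_\tau*g_\tau\,d\tau$ has density at most
$1/x$.
\end{lemma}

\begin{pf}
From (\ref{fg}),
\begin{equation}\label{log}
\big(\log(1-fg)\big)'=z(bf+ag),
\end{equation}
and $1-fg=s/(1+s)$ at time $0$. Therefore
$$\frac{n(1-fg)}s=\frac1{1+s}
\exp\Big(-\int_0^t\big[b(1-zf)+a(1-zg)\big]d\tau\Big).$$
The left side is the transform of the probability density $n\prob(X+Y>x)$,
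whose $j$th moment is $n\expe(X+Y)^{j+1}/(j+1)$. Since $Y>\tau$ at time $\tau$,
the right side shows that its $j$th cumulant is at most
$$(j-1)!+2^j\int_0^t\sigma\,\expe(X+Y)^j\,d\tau .$$
As $\int_0^t\sigma n^{-j}=(n^{-j}-1)/j$, the moment bounds follow by induction.
Integrating (\ref{log}) over $(0,\infty)$ gives $\log(1+1/s)$, which is the
transform of $(1-e^{-x})/x$. This proves the last claim.
\end{pf}

\section{The Shorter Edge}

\begin{pfof}{Theorem \ref{short}}
By (\ref{tails}) the ratio equals $p/(2-p)$, and $\prob^*(T_2>t)\le2n\le2/t$.
So we must show that $p\to0$.

The blocks of length at most $t$ are single points and single edges, so the
restriction of $u_t$ to $[0,t]$ is $\delta_0+\beta(x)\,dx$. Hence
\begin{equation}\label{pairs}
\frac1{p(t)}\ge1+\int_0^t\beta .
\end{equation}
If $\int_0^\infty\beta=\infty$ we are done. Otherwise (\ref{p}) shows that
$\int_0^\infty\alpha p^2<\infty$ and that $p$ converges. If the limit were
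positive then $a$ and $b$ would be integrable, so $n$ would not tend to $0$.
This contradicts $n\le1/t$.
\end{pfof}

\section{Finite Criterion}

In this section we prove Theorem \ref{finite}. The following lemma says that
intervals which are long on average are rarely eliminated.

\begin{lemma}[few eliminations]\label{few}
Let $\eta\in(0,1)$, write $n_0=n(t_0)$, and suppose that
$t_1:=\eta^3/(32n_0)>t_0$. If $\phi(t_0)\ge\eta$ then
$$\int_{t_0}^{t_1}\frac an\le\frac{16}{\eta^2n_0},
\qquad\text{and hence}\qquad\int_{t_0}^{t_1}a\le\frac{16}{\eta^2}.$$
If $1-\phi(t_0)\ge\eta$ then the same bounds hold for $b$.
\end{lemma}

\begin{pf}
Take $s=\eta n_0/4$. By Lemma \ref{mom}, at time $t_0$ we have
$1-f\ge s\,\expe X-s^2\expe X^2/2\ge\eta^2/8$. For $\rho=f/(1-f)$, equation
(\ref{fg}) gives
$$\rho'=-\sigma\rho-a+(1-z)\frac{a-bf^2}{(1-f)^2}.$$
So $\rho'\le-\sigma\rho-a/2$ whenever $st\le(1-f)^2/2$. In that case $f$ is
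non-increasing. Since $st_1=(\eta^2/8)^2/2$, the condition persists throughout
$[t_0,t_1]$. There we have $(\rho/n)'\le-a/(2n)$, while
$\rho(t_0)\le8/\eta^2$. This proves the first claim. The equation for $g$ is
that for $f$ with $a$ and $b$ exchanged, which gives the second.
\end{pf}

\begin{pfof}{Theorem \ref{finite}}
Define
$$q=1-\phi,\quad \psi=n\expe(Y-t)=q-tn,\quad M=\tfrac12n\expe(Y-t)^2,\quad
\Phi^2=q^2+nM .$$
Lemma \ref{mom} gives $\Phi^2\le3$. From (\ref{fg}) and (\ref{nphi}),
\begin{equation}\label{three}
q'\le aq,\qquad \psi'=2atn-n,\qquad
M'=-\psi+an(m^2+2mt-t^2)\le-\psi+\frac{2aq^2}n .
\end{equation}

Suppose that $q_0=q(t_0)\le2^{-10}$, and apply Lemma \ref{few} with
$\eta=1/2$. Then $t_1=1/(256n_0)\ge4t_0$. Subscripts $0,1$ denote values at
$t_0,t_1$, and all constants in this proof are absolute. By (\ref{three}) we
have $q\le Cq_0$ on $[t_0,t_1]$, and
\begin{equation}\label{period}
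\int_{t_0}^{t_1}n\le Cq_0,\qquad
M_1+\int_{t_0}^{t_1}\psi\le\frac{C\Phi_0^2}{n_0}.
\end{equation}
So $\psi(t')\le C\Phi_0^2$ for some $t'\in[t_1/4,t_1/2]$. On $[t',t_1]$ we have
$n\le q/t\le Cq_0n_0$, and therefore
$$\int_{t'}^{t_1}atn\le t_1(Cq_0n_0)^2\int_{t'}^{t_1}\frac an\le Cq_0^2 .$$
Integrating the equation for $\psi$ over $[t',t_1]$ now gives
$\psi_1+t_1n_1/2\le C\Phi_0^2$, so $q_1\le C\Phi_0^2$. We also have
$q_1\le Cq_0$ and $n_1M_1\le Cq_0\Phi_0^2$. Altogether,
$$\Phi_1^2\le Cq_0\Phi_0^2 .$$

If $q_0\le\eta_0$ with $\eta_0$ small enough, then $\Phi_1$ is small. Since
$q\le\Phi$, we may iterate, and $\Phi$ is at least halved at each further step.
Hence $q\to0$, and $\int_0^\infty n<\infty$ by (\ref{period}).

By (\ref{tails}) we have $\expe^*(T_1+T_2)=2\int_0^\infty n<\infty$. The
expected number of edges of $G$ over $0$ is half of this. So the number of such
edges is a.s.\ finite, and it is a.s.\ odd because $\phi\to1$. A cycle passes
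over $0$ an even number of times. Thus some component is infinite.
\end{pfof}

\section{Density of Blocks}

If $G$ does not percolate then $\phi\le1-\eta_0$ everywhere. In this section we
draw the first consequences of such a bound.

\begin{lemma}[density]\label{dens}
Suppose that $\phi(t)\le1-\eta$ for all $t$, where $\eta\in(0,1)$. Then
$\limsup_{t\to\infty}tn(t)>0$. If in addition condition (iii) of Theorem
\ref{main} holds, then
\begin{equation}\label{H}
\inf_{t\ge1}tn(t)>0\qquad\text{and}\qquad
\sup_{t\le t'\le2t}|y(t')-y(t)|\to0 .
\end{equation}
\end{lemma}

\begin{pf}
Write $N=tn$ and put
$$L=16/\eta^2,\qquad c_0=\eta^3/32,\qquad c_1=c_0e^{-2L-1},\qquad
c_2=c_1e^{-2L-1}.$$
If $N(t_0)<c_0$ and $t_1=c_0/n(t_0)$, then Lemma \ref{few} and (\ref{nphi})
give
\begin{equation}\label{step}
\int_{t_0}^{t_1}b\le L,\qquad
N(t_1)=c_0\exp\Big(-\int_{t_0}^{t_1}\sigma\Big).
\end{equation}
Suppose that $N<c_1$ from some time on. Then on each of infinitely many
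consecutive intervals $[t_0,t_1]$ we have $\int\sigma>2L+1$, so
$\int(a-b)>1$. This forces $p$ to be unbounded, which is false. Hence
$N\ge c_1$ at arbitrarily large times.

Now assume (iii), and fix $R>1$. If $N\ge c_2$ on an interval
$[t,t']\subseteq[t,Rt]$, then the variation of $1/N$ on it is bounded in terms
of $c_2$ and $R$, since $n$ is monotone and $N\le1$. Integrating $y'=\phi'/N$
by parts gives
\begin{equation}\label{parts}
|y(t')-y(t)|\le C\sup_{[t,t']}|\phi-\phi(t)|,
\end{equation}
and the right side tends to $0$ as $t\to\infty$.

Let $t_0$ be large with $N(t_0)\in[c_1,c_0/2]$, so that
$2\le t_1/t_0\le c_0/c_1$. For $t\le t_1$, as long as $N\ge c_2$ on $[t_0,t]$,
(\ref{step}) and (\ref{parts}) give $\int_{t_0}^t\sigma<2L+1$, and hence
$N(t)>c_2$. By continuity this holds up to $t_1$, and then $N(t_1)>c_1$. We
repeat the argument from the first time in $[t_1,\infty)$, if any, at which
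$N\le c_0/2$. Thus $N\ge c_2$ eventually. The second part of (\ref{H}) follows
from (\ref{parts}).
\end{pf}

\section{Slow Oscillation}\label{sec:slow}

In this section we deduce Theorem \ref{main} from the following.

\begin{prop}\label{key}
If (\ref{H}) holds then $\limsup_{t\to\infty}\phi(t)=1$.
\end{prop}

\begin{pfof}{Theorem \ref{main}}
Assume (i), and take a point in an infinite component. Its component in $G_t$
is a path for every $t$, so its block is never removed. Each endpoint of that
block is eventually saturated, which can only happen by closing the adjacent
gap. So the block increases to $\R$, and $\phi\to1$. Theorem \ref{finite} then
gives $\expe^*T_2<\infty$. Hence (ii), (iii) and (iv) all hold.

Now suppose that (i) fails, so that $\phi\le1-\eta_0$. By Lemma \ref{dens} and
the bound $\prob^*(T_2>t)\ge n$, condition (iv) fails. By Lemma \ref{dens} and
Proposition \ref{key}, condition (iii) fails, and therefore so does (ii).
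\end{pfof}

\begin{pfof}{Corollary \ref{mono}}
If the ratio $p/(2-p)$ is eventually monotone then so is $y$, and by
(\ref{nphi}) so is $\phi$. In either case $\phi$ converges.
\end{pfof}

For the rest of the article we assume (\ref{H}). By (\ref{nphi}) and Lemma
\ref{mom} it implies that, for $t'\ge t\ge1$,
\begin{equation}\label{cheb}
\int_t^{2t}\sigma\le C,\qquad \expe(X+Y)^3\le Ct^3,\qquad
\frac{p(t')}{p(t)}\le C\Big(\frac{t'}t\Big)^{1/4}.
\end{equation}

Define two kernels by their transforms, and a function $r$, as follows:
$$K_t=\frac{g(1-zg)}{1-g^2},\qquad\Lambda_t=\frac{2g(1-zf)}{1-fg},\qquad
r(t)=\log\frac{2e^\gamma t}{m}.$$
Expanding the denominators shows that $K_t$ and $\Lambda_t$ are functions
vanishing on $(0,t)$. A tilde denotes rescaling by $t$; for example
$\tilde K_t(x)=tK_t(tx)$. Let $\|\cdot\|$ be the norm of $L^1((1+x)dx)$, and
let $K_*$ be the function with transform
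$$\tfrac12\big[\sinh\Ei(s)-e^{-s}(\cosh\Ei(s)-1)\big].$$
We postpone the proof of the next result to Section \ref{sec:kernel}.

\begin{prop}[kernel estimates]\label{kernel}
\mbox{}
\begin{enumerate}
\item $\|K_t\|$ and $\|\Lambda_t\|$ are bounded for $t\le1$, while
$\|\tilde K_t\|$ and $\|\tilde\Lambda_t\|$ are bounded for $t\ge1$.
\item The set $\{\tilde\Lambda_t:t\ge1\}$ is precompact in $L^1$.
\item As $t\to\infty$ we have $\|\tilde K_t-K_*\|\to0$ and $r(t)\to0$.
\end{enumerate}
\end{prop}

\begin{lemma}[two identities]\label{ident}
For all $t>0$ and a.e.\ $x>0$,
\begin{align}
r(t)&=-\Ei(2t)+2\int_0^ty'(\tau)\int_t^\infty K_\tau(x')\,dx'\,d\tau,
\label{id-r}\\
y'(x)&=p(x)\beta(x)+\int_0^x\frac{p(x)}{p(\tau)}\,y'(\tau)\Lambda_\tau(x)\,d\tau .
\label{id-y}
\end{align}
\end{lemma}

\begin{pf}
By (\ref{fg}),
\begin{equation}\label{art}
(\artanh g)'=-bz+y'K .
\end{equation}
Now $\artanh g_t$ is the transform of a measure carried by $(t,\infty)$, and at
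time $0$ this measure has density $(1-e^{-2x})/(2x)$. Integrate (\ref{art}) and
restrict to $(t,\infty)$. The term $bz$ disappears, leaving
$$\artanh g_t=\tfrac12\big[\Ei(st)-\Ei((s+2)t)\big]
+\int_0^ty'(\tau)\int_t^\infty e^{-sx}K_\tau(x)\,dx\,d\tau .$$
As $s\to0$ the left side is $\frac12\log(2/(sm))+o(1)$, and
$\Ei(st)=-\gamma-\log(st)+o(1)$. This gives (\ref{id-r}).

Next, (\ref{fg}) and (\ref{log}) give
$$\Big(\frac{g-f}{p(1-fg)}\Big)'=\frac{y'}p(\Lambda-z).$$
The expression being differentiated equals $-1$ at time $0$. Take $s>2$. Since
$p\ge e^{-t}$, and since $u_t=\delta_0+\beta(x)dx$ on $[0,t]$, it tends to
$-1-\int_0^\infty z\beta$ as $t\to\infty$. Also $|y'|/p\le2e^{2t}$, so we may
integrate over $(0,\infty)$ and invert the transform. This gives (\ref{id-y}).
\end{pf}

We now pass to logarithmic time. Define
$$\Delta(\xi)=e^\xi y'(e^\xi),\qquad
\kappa(\zeta)=2\int_{e^\zeta}^\infty K_*(x)\,dx\quad(\zeta\ge0),$$
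and for integers $J\ge1$ put
$${\cal E}_J=\int_0^J\Delta(\xi)\int_0^\xi\kappa(\xi-\xi')\Delta(\xi')\,d\xi'\,d\xi,
\qquad
I_J(w)=\int_\R\Big(\int_\xi^{\xi+w}\Delta\,1_{[0,J]}\Big)^2d\xi .$$
The next lemma is an instance of the classical fact that convex kernels are of
positive type (see e.g.\ \cite{gls}).

\begin{lemma}[positivity]\label{pos}
For all $J$ and $0<w\le1/10$ we have $I_J(w)\le C{\cal E}_J$. In particular
${\cal E}_J\ge0$.
\end{lemma}

\begin{pf}
Let $F_+$ and $F_-$ have transforms $\sinh\Ei$ and $\cosh\Ei-1$, so that
$2K_*(x)=F_+(x)-F_-(x-1)$. Both vanish on $(0,1)$. Differentiating the
transforms in $s$ shows that, for $x>1$,
$$xF_+(x)=1+\int_0^{x-1}F_-,\qquad xF_-(x)=\int_0^{x-1}F_+ .$$
So on $(1,\infty)$ the functions $2e^\gamma F_+$ and $2e^\gamma F_-$ are the
upper and lower bound functions of the linear sieve. The lower one is
non-decreasing \cite[Chapter 8]{hr}. We have
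$\frac d{dx}(2xK_*(x))=-xF_-'(x-1)$, and therefore
$$\kappa''(\zeta)=e^{2\zeta}F_-'(e^\zeta-1)\ge0 .$$
Since $F_-(x)=x^{-1}\log(x-1)$ on $[2,3]$, we have $\kappa''\ge c$ on
$(\log3,\log4)$.

As $\kappa$ is convex and tends to $0$, we have
$\kappa(\zeta)=\int_0^\infty(\zeta'-\zeta)_+\kappa''(\zeta')\,d\zeta'$. It
follows that
$${\cal E}_J=\tfrac12\int_0^\infty\kappa''(\zeta)I_J(\zeta)\,d\zeta .$$
Finally $I_J(w)\le2I_J(\zeta+w)+2I_J(\zeta)$. Average this over
$\zeta\in(\log3,\log3+1/10)$, noting that $\log(4/3)>1/5$.
\end{pf}

For $j\ge0$ put
$$d_j=\int_j^{j+1}|\Delta|,\qquad
D_j=e^{-j/2}+\sum_{i=0}^{j+1}e^{-(j-i)/2}d_i,\qquad
\ell_j=\int_{e^j}^{e^{j+1}}p\beta .$$
Both $d_j$ and $\ell_j$ are bounded by (\ref{cheb}), since $|y'|\le\sigma$ and
$p\beta\le b$. By Young's inequality,
\begin{equation}\label{young}
\sum_{j<J}D_j^2\le C\Big(1+\sum_{j<J}d_j^2\Big).
\end{equation}
By (\ref{pairs}) we have
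$\int_0^tp\beta\le\log(1+\int_0^t\beta)\le y(t)$, whence
\begin{equation}\label{source}
\sum_{j\le J}\ell_j^2\le C\big(1+y(e^J)\big).
\end{equation}

\begin{lemma}[variation bound]\label{var}
For all $J$ we have
$$\sum_{j<J}d_j^2\le C\big(1+{\cal E}_J+y(e^J)\big).$$
\end{lemma}

\begin{pf}
Fix $\eps>0$. We claim that there is $w_0\in(0,1/10]$ such that, for all large
$j$ and all $w\in(0,w_0]$,
\begin{equation}\label{equi}
\int_j^{j+1}|\Delta(\xi+w)-\Delta(\xi)|\,d\xi\le\eps D_j+2\ell_j+\ell_{j+1}.
\end{equation}
Apply (\ref{id-y}) with $x=e^\xi$. The first term accounts for
$2\ell_j+\ell_{j+1}$. The range $\tau\le1$ of the integral contributes
$O(e^{-j})=o(D_j)$, by Proposition \ref{kernel}(i).

For $\tau\ge1$ write $\Theta_\tau(\zeta)=e^\zeta\tilde\Lambda_\tau(e^\zeta)$.
The rest of $\Delta(\xi)$ is
\begin{equation}\label{rest}
\int_1^\infty\frac{p(e^\xi)}{p(\tau)}\,y'(\tau)\,\Theta_\tau(\xi-\log\tau)\,d\tau .
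\end{equation}
By Proposition \ref{kernel}(ii), the functions $\Theta_\tau$ have a common
$L^1$ modulus of continuity $\mu(w)$, with $\mu(0+)=0$. For
$\tau\in[e^i,e^{i+1}]$, Proposition \ref{kernel}(i) shows that
$\Theta_\tau(\cdot-\log\tau)$ has $L^1$ norm at most $Ce^{-(j-i)}$ on
$[j,j+2]$. So shifting it by $w$ changes it, in $L^1[j,j+1]$, by at most
$$\min\{\mu(w),Ce^{-(j-i)}\}\le C\mu(w)^{1/4}e^{-3(j-i)/4}.$$
The ratio of $p$'s in (\ref{rest}) is at most $Ce^{(j-i)/4}$, by (\ref{cheb}).
By (\ref{H}), the shift multiplies it by $1+o(1)$ as $j\to\infty$. Hence
(\ref{rest}) contributes at most $(C\mu(w)^{1/4}+o(1))D_j$, proving the claim.

Let $\bar\Delta(\xi)=w_0^{-1}\int_\xi^{\xi+w_0}\Delta$. Averaging (\ref{equi})
over $w$ gives, for large $j$,
$$d_j\le\Big(\int_j^{j+1}\bar\Delta^2\Big)^{1/2}+\eps D_j+2\ell_j+\ell_{j+1}.$$
Square this and sum over $j$. If $\eps$ is small enough then (\ref{young})
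allows us to absorb the terms $D_j$. We finish by using (\ref{source}), Lemma
\ref{pos}, and the bound $\int_0^{J-1}\bar\Delta^2\le w_0^{-2}I_J(w_0)$.
\end{pf}

\begin{pfof}{Proposition \ref{key}}
By (\ref{nphi}) and the identity $1-\phi=nm$,
\begin{equation}\label{rate}
2e^\gamma\Big(\log\frac1{1-\phi}\Big)'=e^ry'.
\end{equation}
For $1\le\tau\le t$ we have
$$\Big|2\int_t^\infty K_\tau-\kappa\Big(\log\frac t\tau\Big)\Big|
\le\frac{2\tau}t\,\|\tilde K_\tau-K_*\| .$$
So (\ref{id-r}) and Proposition \ref{kernel} show that, uniformly in
$\xi\in[j,j+1]$ as $j\to\infty$,
$$r(e^\xi)=\int_0^\xi\kappa(\xi-\xi')\Delta(\xi')\,d\xi'+o(D_j)=O(D_j).$$
Since $r\to0$, the same expansion holds for $e^r-1$. Multiply it by
$\Delta(\xi)$, integrate, and use (\ref{young}). For any $\eps>0$ there is
$C_\eps$ such that, for all $J$,
$$\int_1^{e^J}(e^r-1)\,y'\,dt\ge{\cal E}_J-\eps\sum_{j<J}d_j^2-C_\eps .$$
By Lemmas \ref{pos} and \ref{var}, for small enough $\eps$ the right side is at
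least $-y(e^J)/2-C$. Now (\ref{rate}) gives
$$2e^\gamma\log\frac1{1-\phi(e^J)}\ge\frac{y(e^J)}2-C .$$
By Theorem \ref{short} the right side tends to infinity.
\end{pfof}

\section{Proofs of Kernel Estimates}\label{sec:kernel}

It remains to prove Proposition \ref{kernel}. We first show that the rescaled
gap law converges weakly, and then that it converges in norm.

\begin{lemma}[weak limit]\label{weak}
As $t\to\infty$, the law $\tilde g_t$ converges weakly to the law $g_*$ with
transform $\tanh(\Ei/2)$. Moreover $m/t\to2e^\gamma$ and
$\int_t^{2t}a\to\frac12\log2$.
\end{lemma}

\begin{pf}
Since $g\le z$, equation (\ref{art}) gives
$$\artanh g_t(s)=\int_t^\infty bz\,d\tau-\int_t^\infty y'K\,d\tau .$$
Fix $\eps,\theta>0$, put $t=\eps T$ and $s=\theta/T$, and let $T\to\infty$. For
$\tau\ge t$ we have $|K|\le Cz$ and $|K'|\le C(\sigma+s)z$, with $C$ depending
on $\eps$ and $\theta$. Integrating by parts and using (\ref{H}) and
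(\ref{cheb}), we see that the last integral tends to $0$.

By (\ref{cheb}), the measures $Tb(T\tau)\,d\tau$ on $(0,\infty)$ have
subsequential vague limits, with bounded mass on dyadic intervals. Let $B$ be
one. If $\eps$ is not an atom of $B$ then, along the subsequence,
\begin{equation}\label{lim}
\artanh g_{\eps T}(\theta/T)\to\int_\eps^\infty e^{-\theta\tau}B(d\tau).
\end{equation}
The moment bound gives $1-g_{\eps T}(\theta/T)=(\theta m/T)(1+O(\eps))$, where
$m/T=O(\eps)$. Subtract from (\ref{lim}) its case $\theta=1$, and let
$\eps\to0$. We obtain
$$\int_0^\infty(e^{-\theta\tau}-e^{-\tau})\,B(d\tau)=-\tfrac12\log\theta .$$
Differentiating in $\theta$ shows that $B(d\tau)=d\tau/(2\tau)$.

Now (\ref{lim}) with $\eps=1$ gives the weak convergence. The means converge by
(\ref{cheb}), and $g_*$ has mean $2e^\gamma$. The statement about $a$ follows
from $a=b-y'$ and (\ref{H}).
\end{pf}

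\begin{lemma}[compound Poisson factor]\label{cpf}
For each $t$, the law $g_t$ is the convolution of a probability measure with
the compound Poisson law with L\'evy measure $\lambda_t$.
\end{lemma}

\begin{pf}
Put $W_t=\exp(-\int_0^t\alpha zv\,d\tau)$ and $V_t=v_tW_t$. These are
transforms of finite signed measures on $[0,\infty)$, and $V_t$ is carried by
$(t,\infty)$. We have $W'=-\alpha zV$ and $V'=-\beta zW$. So, as measures,
$$V_t=e^{-x}dx-\beta(x)1_{x\le t}\,dx
+\int_0^t\!\!\int_0^\tau\beta(\tau)\alpha(\tau')\,
\delta_{\tau+\tau'}*V_{\tau'}\,d\tau'\,d\tau .$$
The second term vanishes on $(t,\infty)$. Hence the mass $\nu(t)$ of the
negative part of $V_t$ satisfies
$\nu(t)\le\int_0^t\int_0^\tau\nu(\tau')\,d\tau'\,d\tau$, and so $\nu=0$. Since
$\alpha v=ag$, we have $v_t=V_t\exp(\lambda_t)$. Normalizing gives the result.
\end{pf}

\begin{lemma}[compactness]\label{compact}
The set $\{\tilde g_t:t\ge1\}$ is precompact in the space $L^1((1+x^2)dx)$.
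\end{lemma}

\begin{pf}
The third moments are bounded, and $t\mapsto\tilde g_t$ is continuous in $L^1$.
By the Kolmogorov--Riesz criterion it suffices to show that
\begin{equation}\label{KR}
\lim_{w\to0}\ \limsup_{t\to\infty}\int|\tilde g_t(x+w)-\tilde g_t(x)|\,dx=0 .
\end{equation}

By Lemma \ref{weak} and Markov's inequality, there is $R>2$ such that
$\lambda_t(x,Rx]\ge1/8$ whenever $x$ is large and $x\le t/2$. Let $\mu_i$ be
the restriction of $\tilde\lambda_t$ to $(R^{-i-1},R^{-i}]$. Fix integers
$i_0<i_1$. For large $t$, each $\mu_i$ with $0\le i<i_1$ has mass at least
$1/8$. By Lemma \ref{mom} it has density at most $1/x$.

The compound Poisson law with L\'evy measure $\sum_{i<i_0}\mu_i$ is an atom of
mass at most $e^{-i_0/8}$, plus a part with density at most $R^{i_0}$. Next let
$i<i_1$ and $|\omega|\ge R^{i_1}$. The density bound shows that the set where
$1-\cos\omega x<\eps$ has $\mu_i$-mass at most $C\sqrt\eps$. So
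$\int(1-\cos\omega x)\,\mu_i(dx)\ge c$. Hence the compound Poisson law with
L\'evy measure $\sum_{i_0\le i<i_1}\mu_i$ has characteristic function of
modulus at most $e^{-c(i_1-i_0)}$ at such $\omega$.

By Lemma \ref{cpf} and Plancherel's theorem, $\tilde g_t$ is therefore the sum
of a non-negative function of mass at most $e^{-i_0/8}$ and a non-negative
function $\varphi$ with
$$\int|\varphi(x+w)-\varphi(x)|^2dx
\le R^{i_0}\big(w^2R^{2i_1}+4e^{-2c(i_1-i_0)}\big).$$
Choose $i_0$ large, then $i_1$ large, then $w$ small. Together with tightness
and the Cauchy--Schwarz inequality, this gives (\ref{KR}).
\end{pf}

\begin{pfof}{Proposition \ref{kernel}}
Extend $\|\cdot\|$ to measures on $[0,\infty)$ by
$\|\mu\|=\int(1+x)|\mu|(dx)$. Let $\cal B$ be the convolution algebra of
measures with finite norm that are a multiple of $\delta_0$ plus a function. We
use Wiener's lemma in its weighted form \cite[Chapter 2]{gls}: an element of
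$\cal B$ is invertible if its atom is non-zero and its Laplace transform has no
zero in the half-plane $\operatorname{Re}s\ge0$.

For a probability law $H$ with finite second moment, put
$$H^\#=\delta_0-H+H(x,\infty)\,dx .$$
This has transform $(1-H)(1+s)/s$, and its norm is bounded in terms of the
second moment. If $H$ has a density then $H^\#$ is invertible in $\cal B$.
Indeed, its transform at $0$ is the mean of $H$, and $|H(s)|<1$ elsewhere in
the half-plane. The inverse depends continuously on $H\in L^1((1+x^2)dx)$. Now
\begin{align*}
\tilde K_t&=\tilde g_t*(\delta_1*\tilde g_t)^\#*
 \big((\tilde g_t*\tilde g_t)^\#\big)^{-1},\\
\tilde\Lambda_t&=2\tilde g_t*(\delta_1*\tilde f_t)^\#*
 \big((\tilde f_t*\tilde g_t)^\#\big)^{-1}.
\end{align*}

By Lemmas \ref{weak} and \ref{compact} we have $\tilde g_t\to g_*$ in
$L^1((1+x^2)dx)$. So $\tilde K_t$ is bounded for $t\ge1$, and converges in norm
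to the function with transform $g_*(1-e^{-s}g_*)/(1-g_*^2)$, which is $K_*$.
Lemma \ref{weak} also gives $r\to0$. This proves (iii).

The densities $\tilde f_t*\tilde g_t$ inherit $L^1$ equicontinuity from
$\tilde g_t$ and have bounded third moments. So they too are precompact in
$L^1((1+x^2)dx)$, and the inverses above have bounded norm. Thus
$\tilde\Lambda_t$ is the convolution of $\tilde g_t$ with a measure of bounded
norm. This gives (ii), and (i) for $t\ge1$. For $t\le1$ the same formulas apply
without rescaling, with $\delta_t$ in place of $\delta_1$. The required bounds
hold because $g_t$ and $f_t*g_t$ are continuous in $t\in[0,1]$ with values in
$L^1((1+x^2)dx)$.
\end{pfof}

\section*{Open Problems}

\begin{enumerate}
\item {\bf Excluding oscillation.} Is $\phi$ increasing? Equivalently, is an
edge of any given length at least as likely to join two paths as to complete a
cycle? By Corollary \ref{mono}, a positive answer for all large lengths would
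prove the percolation conjecture.

\item {\bf Positivity at large amplitude.} The proof of Proposition \ref{key}
bounds $y$ above in terms of $-\log(1-\phi)$ when the gap law is close to
$g_*$. Is $y$ bounded whenever $\sup\phi<1$, with no such assumption? By
Theorems \ref{short} and \ref{finite}, this too would prove the conjecture.

\item {\bf Other even degrees.} The function $\phi$ can be defined for any
constant even degree. Does Theorem \ref{main} extend to degree $4$?
\end{enumerate}

\end{document}
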